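\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Emb}{\mathcal{E}\mathrm{mb}^{\mathrm{SD}}}
\newcommand{\BarC}{\mathrm{Bar}}
\newcommand{\Sw}{\'{S}wi\k{a}tkowski}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem*{decomposition}{Decomposition Theorem}
\newtheorem*{comparison}{Comparison Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
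\numberwithin{equation}{section}

\title{Gaps, occupied vertices, and graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36, 55R80, 55U05}
\keywords{configuration spaces, cell complexes, graphs, braid groups}

\begin{document}

\begin{abstract}
An, Drummond-Cole, and Knudsen proved a gluing theorem for configuration spaces of cell complexes and deduced that the \Sw\ complex functorially computes the homology of the configuration spaces of a graph. We give short proofs of both theorems. The first comes down to contracting a poset by inserting one small interval. The second follows, independently of the first, from the filtration of the configuration space by the number of occupied vertices.
\end{abstract}

\maketitle

\section{Introduction}

Write $B_k(X)$ for the space of $k$-element subsets of $X$, and set $B(X)=\coprod_{k\geq0}B_k(X)$. The problem is to pass from a description of $X$ in simple pieces to a small chain complex computing $H_*(B(X))$. The two main theorems of An, Drummond-Cole, and Knudsen \cite{ADK19} address this problem, one for general cell complexes and one for graphs. We reprove both, using only the definitions of that paper and standard algebraic topology.

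\subsection{Configuration spaces and gluing}
Cut a complex $X$ along collars $A_1\times I,\ldots,A_r\times I$. Given a local invariant $F$, such as the configuration space functor, and suitable Morse data, the collars yield algebras $R_j$ and the pieces between them yield bimodules $M_j$. The terms are defined in \S\ref{sec:decomposition}.

\begin{decomposition}[Theorem~\ref{thm:decomposition}]
Let $F$ be a local invariant with tame values, or the configuration space functor on a convergent decomposition. An isotopy invariant local flow on $F$ determines a natural weak equivalence
\[
C^\SD(F(X))\simeq M_0\otimes^{\mathbb L}_{R_1}\cdots\otimes^{\mathbb L}_{R_r}M_r.
\]
\end{decomposition}

This is \cite[Thm.~3.20]{ADK19}, with one tacit hypothesis made explicit. Tameness says that the cellular chains of a filtered diagram of complexes compute the homology of its colimit. The original proof uses this property for all such diagrams. Appendix~\ref{app:tame} shows that it can fail for pathological ones, and that the theorem is false if the hypothesis is simply dropped. Configuration spaces, and hence the applications in \cite{ADK19}, are unaffected.

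\subsection{\Sw\ complexes}
A graph $\Gamma$ has an explicit chain complex $S(\Gamma)$, built from its vertices, edges, and half-edges.

\begin{comparison}[Theorem~\ref{thm:comparison}]
There is an isomorphism of bigraded Abelian groups $H_*(B(\Gamma))\cong H_*(S(\Gamma))$, natural for all graph morphisms.
\end{comparison}

This is \cite[Thm.~4.5]{ADK19}. Our proof counts the vertices that a configuration occupies. The resulting filtration of $B(\Gamma)$ behaves like a skeletal filtration, and its ``cellular chain complex'' is the reduced form of $S(\Gamma)$. A graph morphism never moves a particle from an edge to a vertex, and this is why the isomorphism is natural.

\subsection{How to read this paper}
Sections~\ref{sec:decomposition} and~\ref{sec:graphs} are independent, so a reader interested only in graphs can start at \S\ref{sec:graphs}. No proof depends on the appendix.

\subsection{Relation to previous work}
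The bar construction as a model for gluing comes from factorization homology \cite{AF,AFT}. From \cite{ADK19} we take the poset of gaps, the trace, the passage to separated gaps, and the open cover used for configuration spaces. The central step there compares the fibers of the trace with its undercategories, using complete covers of configuration spaces of an interval, and then computes a homotopy Kan extension. Lemma~\ref{lem:initial} replaces all of this. Its proof adapts the familiar cone argument showing that the injections are homotopy initial in $\Delta$; see \cite[Lem.~6.5.3.7]{Lurie}.

For graphs, \Sw\ \cite{Swi} obtained the complex from a cubical deformation retract of $B_k(\Gamma)$; see also \cite{CL}. Naturality was proved in \cite{ADK19}, using the decomposition theorem, Morse flows on subdivided stars, and a comparison of different decompositions. Our argument needs none of these, nor a retraction. Its closest precedents are the algebraic vertex explosion spectral sequence of \cite{ADK19,ADK20} and the cofiber sequence of Agarwal--Banks--Gadish--Miyata \cite{ABGM}, which treats one vertex by isolating the nearest particle. Knudsen \cite{Knu} also uses a cofiber sequence for vertex explosion, and a filtration by the number of particles in open stars. We treat all vertices at once and count only the particles exactly at a vertex, which makes the filtration functorial.

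\subsection{Conventions}
A \emph{complex} is a finite CW complex. Chain complexes are non-negatively graded, and a weak equivalence is a zig-zag of quasi-isomorphisms. Cellular chains $C$ and singular chains $C^\sing$ are naturally weakly equivalent for cellular maps. Indeed, both receive quasi-isomorphisms from the complex of singular $n$-chains in the $n$-skeleton with boundary in the $(n-1)$-skeleton.

We use the following standard facts about homotopy colimits \cite{Dugger}, \cite[Thm.~8.5.6]{Riehl}.
\begin{enumerate}
\item[(H1)] They preserve objectwise quasi-isomorphisms, and they commute with $C^\sing$ up to natural weak equivalence.
\item[(H2)] Over $(\Delta^{op})^r$, they are naturally weakly equivalent to total complexes.
\item[(H3)] Call $T:\mathcal C\to\mathcal D$ \emph{homotopy initial} if every overcategory $(T\downarrow d)$ is contractible. In this case $\hocolim_{\mathcal C^{op}}V\circ T^{op}\to\hocolim_{\mathcal D^{op}}V$ is a quasi-isomorphism for every diagram $V$ of chain complexes.
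\end{enumerate}

\section{Decomposition}\label{sec:decomposition}

We recall the definitions needed to state the theorem in \S\ref{sec:spaces}--\ref{sec:flows}, and we prove it in \S\ref{sec:theorem}.

\subsection{Subdivisional spaces and gaps}\label{sec:spaces}
A \emph{subdivisional embedding} is an injective cellular map of complexes taking subcomplexes to subcomplexes, and a \emph{subdivision} is a bijective one. A \emph{subdivisional space} is a filtered diagram $\X$ of complexes and subdivisional embeddings. These form the category $\Emb$ of ind-objects. Set $|\X|=\colim_p\X(p)$ and $C^\SD(\X)=\colim_pC(\X(p))$. Since filtered colimits are exact, we have natural maps
\begin{equation}\label{eq:chains}
C^\SD(\X)\simeq\colim_pC^\sing(\X(p))\longrightarrow C^\sing(|\X|).
\end{equation}
We call $\X$ \emph{tame} if the arrow is a quasi-isomorphism. This holds whenever every singular simplex of $|\X|$ factors through some $\X(p)$, for instance when the diagram is countable.

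A \emph{subdivisional structure} on $X$ is a non-empty full filtered category of subdivisions of $X$. It makes $X$ a subdivisional space. It is \emph{convergent} if the mesh of the subdivisions tends to zero in some metric on $X$.

Let $B^\Box_k(X)\subseteq B_k(X)$ be the image of the largest subcomplex of $X^k$ avoiding all diagonals. Applying $B^\Box=\coprod_kB_k^\Box$ to each stage of a diagram defines a symmetric monoidal functor $B^\SD:(\Emb,\amalg)\to(\Emb,\times)$.

\begin{definition}
An $r$-fold \emph{decomposition} $\E$ of $X$, where $r\geq1$, is a presentation
\[
X=\widetilde X_0\cup(A_1\times I)\cup\widetilde X_1\cup\cdots\cup(A_r\times I)\cup\widetilde X_r,
\]
together with a subdivisional structure on $X$. The ends of the \emph{bridge} $A_j\times I$ are identified with subcomplexes of $\widetilde X_{j-1}$ and $\widetilde X_j$, and the two ends lying in each $\widetilde X_j$ are disjoint. On each bridge, the subdivisional structure must be the product of one on $A_j$ with all subdivisions of $I$. A \emph{map of decompositions} is a map of subdivisional spaces respecting the pieces and of the form $f_j\times\mathrm{id}$ on the bridges.
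\end{definition}

Let $\pi:X\to[0,r]$ collapse $\widetilde X_j$ to $j$ and project the $j$th bridge onto $[j-1,j]$.

\begin{definition}
A \emph{gap} is an open set $G\subseteq[0,r]$ that meets every $[j-1,j]$, contains every integer in its closure, and has as complement a finite union of closed intervals of positive length. It is \emph{separated} if it contains no integer. Write $\G$ for the poset of gaps and $\iota:\widetilde\G\to\G$ for the inclusion of the separated ones.
\end{definition}

Setting $\gamma(G)=\pi^{-1}([0,r]\setminus G)$ gives a functor $\gamma:\G^{op}\to\Emb$. The preimage of a single interval of $[0,r]\setminus G$ is called a \emph{basic}. A basic either lies in a bridge or contains exactly one $\widetilde X_j$.

A symmetric monoidal functor $F:(\Emb,\amalg)\to(\Emb,\times)$ is a \emph{local invariant} if $\hocolim_{\G^{op}}|F\gamma|\to|F(X)|$ is a weak homotopy equivalence. It has \emph{tame values} if $F(X)$ and all $F\gamma(G)$ are tame.

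\subsection{Flows and bimodules}\label{sec:flows}
A \emph{flow} on a chain complex is an idempotent quasi-isomorphism $\phi$, and its image is the \emph{Morse complex}. A chain map $f$ is \emph{flow compatible} if $\phi'f=\phi'f\phi$, in which case it induces the map $\phi'f$ of Morse complexes. A flow on a subdivisional space $\X$ consists of flows on the $C(\X(p))$ for which the transition maps are flow compatible. The colimit $I(\X)$ of the Morse complexes then receives a natural quasi-isomorphism from $C^\SD(\X)$.

\begin{definition}
A \emph{local flow} on a symmetric monoidal functor $F$ is a flow on each $F\gamma(G)$ such that the maps induced by inclusions, the monoidal structure isomorphisms, and the inverses of the latter are flow compatible. Here products carry the tensor product flow. The local flow is \emph{isotopy invariant} if inclusions between basics in the same bridge, or containing the same $\widetilde X_j$, induce isomorphisms of Morse complexes.
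\end{definition}

\begin{construction}\label{con:bimodule}
Fix an isotopy invariant local flow. The basics $U$ in the $j$th bridge form a directed poset, so their Morse complexes $I(F(U))$ are canonically identified with a single chain complex $R_j$. In the same way, the basics containing $\widetilde X_j$ determine $M_j$.

An inclusion of disjoint basics $U_1,\ldots,U_n$, listed from left to right, into a basic $U$ induces
\[
I(F(U_1))\otimes\cdots\otimes I(F(U_n))\to I(F(U)).
\]
This map depends only on the order and types of the basics, since any two placements of the intervals are joined by a zig-zag of inclusions. These maps are compatible with composition. They are, by definition, the units, products, and actions making $R_j$ an algebra and $M_j$ an $(R_j,R_{j+1})$-bimodule, where $R_0=R_{r+1}=\Z$.

The bar construction is the $r$-fold simplicial chain complex
\[
\BarC_\Delta([n_1],\ldots,[n_r])=M_0\otimes R_1^{\otimes n_1}\otimes M_1\otimes\cdots\otimes R_r^{\otimes n_r}\otimes M_r.
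\]
Its total complex $\BarC$ is the derived tensor product of the introduction.
\end{construction}

\subsection{The decomposition theorem}\label{sec:theorem}
Below, naturality refers to maps of decompositions paired with flow compatible monoidal natural transformations.

\begin{theorem}[Decomposition theorem]\label{thm:decomposition}
Let $F$ be a symmetric monoidal functor with an isotopy invariant local flow on $\E$. There is a natural weak equivalence
\[
\hocolim_{\G^{op}}C^\SD(F\gamma)\simeq\BarC.
\]
Moreover, the natural map $\hocolim_{\G^{op}}C^\SD(F\gamma)\to C^\SD(F(X))$ is a quasi-isomorphism, so that $C^\SD(F(X))\simeq\BarC$ naturally, in each of the following cases.
\begin{enumerate}
\item $F$ is a local invariant with tame values.
\item $F=B^\SD$ and $\E$ is convergent. In this case $\BarC\simeq C^\sing(B(X))$.
\end{enumerate}
\end{theorem}

The \emph{trace} $\tau:\widetilde\G\to\Delta^r$ sends $G$ to the tuple of ordered sets $\pi_0(G\cap[j-1,j])$.

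\begin{lemma}\label{lem:initial}
The functors $\iota$ and $\tau$ are homotopy initial.
\end{lemma}

\begin{proof}
Removing small closed neighborhoods of the integers from a gap $G$ leaves a separated gap, and every separated gap in $G$ lies in one of these. So $(\iota\downarrow G)$ is non-empty and directed, hence contractible.

Fix $S\in\Delta^r$. An object of the poset $(\tau\downarrow S)$ is a separated gap $G$ whose components in each $(j-1,j)$ are labelled by elements of $S_j$, weakly increasing from left to right. The order is inclusion preserving labels. Let $P$ be a finite subposet. The closures of its gaps contain no integer, so for small $\epsilon$ they miss every $[j-1,j-1+3\epsilon]$. Put
\[
J=\bigcup_{j=1}^r(j-1+\epsilon,\,j-1+2\epsilon),
\]
and label the $j$th interval by the least element of $S_j$. The inclusions of labelled gaps
\[
G\subseteq G\cup J\supseteq J
\]
are natural in $G\in P$, so the inclusion of $P$ in $(\tau\downarrow S)$ is nullhomotopic. Every sphere in the nerve lies in the nerve of a finite subposet, so $(\tau\downarrow S)$ is contractible.
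\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
If $G$ is separated with trace $([n_1],\ldots,[n_r])$, then $\gamma(G)$ consists of one basic around each $\widetilde X_j$ and $n_j$ basics in the $j$th bridge. Hence $I(F\gamma(G))\cong\BarC_\Delta(\tau G)$.

Suppose that $G\subseteq G'$ induces $\theta$ on the $j$th trace. The basic between components $i-1$ and $i$ of $G$ contains exactly the basics between components $\theta(i-1)$ and $\theta(i)$ of $G'$, and similarly at the two ends. The induced map multiplies the corresponding factors, so it is the structure map of the bar construction. Thus $I(F\gamma)\cong\BarC_\Delta\circ\tau^{op}$ on $\widetilde\G^{op}$. Lemma~\ref{lem:initial} and (H1)--(H3) now give natural weak equivalences
\[
\hocolim_{\G^{op}}C^\SD(F\gamma)
\xleftarrow{\ \sim\ }\hocolim_{\widetilde\G^{op}}C^\SD(F\gamma)
\xrightarrow{\ \sim\ }\hocolim_{\widetilde\G^{op}}I(F\gamma)
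\xrightarrow{\ \sim\ }\hocolim_{(\Delta^{op})^r}\BarC_\Delta\simeq\BarC.
\]

In case (1), \eqref{eq:chains} and (H1) identify the map to $C^\SD(F(X))$ with the effect on singular chains of the weak homotopy equivalence $\hocolim|F\gamma|\to|F(X)|$.

In case (2), let $Y$ be $X$ or some $\gamma(G)$. In a compact subset of $B(Y)$, the number of particles is bounded and their mutual distances are bounded below. In a subdivision $Y'$ of mesh $\epsilon$, the smallest subcomplex containing a point lies within $(\dim Y+1)\epsilon$ of it. So the compact set lies in $B^\Box(Y')$ once $\epsilon$ is small, and the first map in \eqref{eq:chains} gives $C^\SD(B^\SD(Y))\simeq C^\sing(B(Y))$, naturally in $Y$.

Put $O_G=B(\pi^{-1}([0,r]\setminus\overline G))$. These sets form an open cover of $B(X)$. Shrinking each basic slightly along the bridges shows that $O_G\subseteq B(\gamma(G))$ is a homotopy equivalence. It therefore remains to show that
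\[
\hocolim_{G\in\G^{op}}C^\sing(O_G)\to C^\sing(B(X))
\]
is a quasi-isomorphism. In each singular degree, the source is the direct sum, over singular simplices $\sigma$, of the chains on the nerve of $\{G:\sigma\text{ lies in }O_G\}$. This poset is empty or directed, since the interior of $\overline G\cup\overline{G'}$ is an upper bound for $G$ and $G'$. So the source maps quasi-isomorphically onto the span of the simplices lying in some $O_G$. The theorem on small simplices \cite[Prop.~2.21]{Hatcher} finishes the proof.
\end{proof}

\section{Graphs}\label{sec:graphs}

\subsection{The \Sw\ complex}
A \emph{graph} $\Gamma$ is a complex of dimension at most one, with vertex set $V$ and set of open edges $E$. Loops, multiple edges, and isolated vertices are allowed. A \emph{half-edge} $h$ is an end of an edge. It has a vertex $v(h)$ and an edge $e(h)$, and $H(v)$ denotes the set of half-edges at $v$. A \emph{graph morphism} is a continuous injection $f:\Gamma_1\to\Gamma_2$ with $f^{-1}(V(\Gamma_2))\subseteq V(\Gamma_1)$.

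\begin{construction}
Let $S(v)$ be the free Abelian group on $\{\varnothing,v\}\amalg H(v)$, and set
\[
S(\Gamma)=\Z[E]\otimes\bigotimes_{v\in V}S(v),\qquad\partial h=e(h)-v(h).
\]
Edges and vertices have degree $0$ and weight $1$, and half-edges have degree $1$ and weight $1$. We write basis elements as monomials and omit $\varnothing$, which has degree and weight $0$.

For a graph morphism $f$, the map $S(f)$ sends each edge to the edge containing its image. If $f(v)$ is a vertex, it sends $v$ and its half-edges to their images. If $f(v)$ lies in an edge $e$, it sends $v$ to $e$ and the half-edges at $v$ to $0$.
\end{construction}

\begin{theorem}[Comparison theorem]\label{thm:comparison}
There is an isomorphism $H_*(B(\Gamma))\cong H_*(S(\Gamma))$, natural for graph morphisms, under which the number of particles corresponds to the weight.
\end{theorem}

Let $V_+$ be the set of non-isolated vertices. For $v\in V_+$, let $D(v)\subseteq S(v)$ be spanned by the differences of half-edges. Replacing $S(v)$ by $\Z\varnothing\oplus D(v)$ for every $v\in V_+$ defines the \emph{reduced} subcomplex $\widetilde S(\Gamma)$. Its degree zero part $\widetilde S_0$ is free on the monomials in edges and distinct isolated vertices, and
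\[
\widetilde S_p=\bigoplus_{W\subseteq V_+,\ |W|=p}\widetilde S_0\otimes\bigotimes_{v\in W}D(v).
\]

\begin{lemma}\label{lem:reduced}
The inclusion $\widetilde S(\Gamma)\subseteq S(\Gamma)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The complex $S(\Gamma)$ is the tensor product over $\Z[E]$ of the complexes $\Z[E]\otimes S(v)$. For $v\in V_+$ and any $h\in H(v)$, this factor is the direct sum of its reduced version and the contractible complex with $\Z[E]$-basis $h,\partial h$.
\end{proof}

\subsection{Occupied vertices}
Let $U_p\subseteq B(\Gamma)$ be the open set of configurations containing at most $p$ points of $V_+$. This is a finite filtration with $U_{-1}=\varnothing$.

Configurations of a given size in an open interval form a convex set. So the components of $U_0=B(\Gamma\setminus V_+)$ are contractible, and $H_*(U_0)=\widetilde S_0$. The class of $x\in U_0$ is the monomial $m(x)$ recording where its particles lie.

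\begin{definition}
Let $a_1,\ldots,a_p:[-1,1]\to\Gamma$ be disjoint embedded arcs, where $a_i$ meets $V$ only at $a_i(0)=v_i$, arriving along the half-edge $h_i'$ and leaving along $h_i$. Let $x\in U_0$ be disjoint from the arcs. The associated \emph{$p$-cube} is
\[
c:[-1,1]^p\to U_p,\qquad c(t)=x\cup\{a_1(t_1),\ldots,a_p(t_p)\},
\]
and its \emph{symbol} is $m(x)(h_1-h_1')\cdots(h_p-h_p')\in\widetilde S_p$.
\end{definition}

The boundary of a $p$-cube lies in $U_{p-1}$, so it has a class $[c]\in H_p(U_p,U_{p-1})$. The symbols span $\widetilde S_p$, since we may choose $x$ first and then take the arcs short.

\begin{lemma}\label{lem:layers}
The group $H_n(U_p,U_{p-1})$ vanishes for $n\neq p$, and there is an isomorphism $\widetilde S_p\cong H_p(U_p,U_{p-1})$ taking the symbol of each $p$-cube to its class.
\end{lemma}

\begin{proof}
Give each edge length one, and let $N_v$ be the open ball of radius $1/2$ about $v\in V_+$. It is a cone on $H(v)$. Hence $H_*(N_v,N_v\setminus v)$ is $D(v)$, concentrated in degree one, and an arc from $h'$ to $h$ represents $h-h'$.

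For $W\subseteq V_+$ of size $p$, consider the open set
\[
T_W=\Big\{(y,x)\in\prod_{v\in W}N_v\times U_0:\ d(y_v,v)<d(x,V_+)\text{ for all }v\in W\Big\},
\]
where $d(\varnothing,V_+)=\infty$. It contains the closed set $Z_W$ defined by $y_v=v$ for all $v$.

The map $\coprod_WT_W\to U_p$ sending $(y,x)$ to $x\cup\{y_v\}_{v\in W}$ is a local homeomorphism. It is injective, because the $y_v$ are the $p$ particles nearest to $V_+$ and the balls $N_v$ are disjoint. It is therefore an open embedding, and it carries $\coprod_WZ_W$ onto the closed set $U_p\setminus U_{p-1}$. Two excisions and the K\"unneth theorem give
\begin{align*}
H_*(U_p,U_{p-1})&\cong\bigoplus_WH_*(T_W,T_W\setminus Z_W)\\
&\cong\bigoplus_WH_*\Big(\prod_{v\in W}(N_v,N_v\setminus v)\times U_0\Big)
\cong\bigoplus_W\widetilde S_0\otimes\bigotimes_{v\in W}D(v),
\end{align*}
concentrated in degree $p$. Shrinking the arcs of a cube changes neither its class nor its symbol. Once they are short, the cube lies in some $T_W$, where it is the cross product of its arcs with the point $x$. It thus corresponds to its symbol.
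\end{proof}

\subsection{The differential and naturality}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
By Lemma~\ref{lem:layers}, the spectral sequence of the filtration has a single non-zero row. So, exactly as for cellular homology, $H_*(B(\Gamma))$ is the homology of the complex of groups $H_p(U_p,U_{p-1})$ and connecting maps. This identification is natural for maps preserving the filtration.

The connecting map sends $[c]$ to
\[
\sum_i(-1)^{i-1}\big([c|_{t_i=1}]-[c|_{t_i=-1}]\big).
\]
Each face is a $(p-1)$-cube, in which the arc $a_i$ has been replaced by a stationary particle on $e(h_i)$ or $e(h_i')$. This agrees with $\partial(h_i-h_i')=e(h_i)-e(h_i')$. The complex is therefore $\widetilde S(\Gamma)$, and Lemma~\ref{lem:reduced} supplies the isomorphism. Every step preserves the weight.

Let $f:\Gamma_1\to\Gamma_2$ be a graph morphism, and suppose first that it sends no isolated vertex to a non-isolated one. Then $B(f)$ preserves the filtrations and $S(f)$ preserves the reduced complexes. Let $c$ be a $p$-cube with symbol $s$. If every $f(v_i)$ is a vertex, then $B(f)\circ c$ is a $p$-cube with symbol $S(f)(s)$. Otherwise $B(f)\circ c$ lies in $U_{p-1}$, so its class is zero, and $S(f)(s)=0$ as well. Since symbols span, naturality holds for $f$.

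Finally, suppose that $f$ sends an isolated vertex $u$ to a vertex $w$ with a half-edge $h$. The compact set $f(\Gamma_1\setminus u)$ misses $w$, so we may slide $f(u)$ a short way along $h$ to obtain an isotopic graph morphism $f'$. Then $B(f)\simeq B(f')$. For monomials $z$ not involving $u$, put $K(z)=0$ and $K(uz)=h\,S(f)(z)$. We have
\[
(\partial K+K\partial)(uz)=(e(h)-w)\,S(f)(z)=(S(f')-S(f))(uz),
\]
and both sides vanish on $z$. So $S(f)\simeq S(f')$. Treating each such $u$ in turn reduces us to the previous case.
\end{proof}

\begin{remark}
The edge stabilization map of \cite[\S2.2]{ADK20} adds a particle to a middle segment of an edge $e$ and moves nothing outside that segment. It preserves the filtration, and it takes a cube with short arcs and symbol $s$ to a cube with symbol $es$. Our isomorphism is therefore $\Z[E]$-linear, which reproves the integral case of \cite[Thm.~2.10]{ADK20}.
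\end{remark}

\appendix

\section{Tameness cannot be dropped}\label{app:tame}

In \cite[\S2.4]{ADK19}, the arrow in \eqref{eq:chains} is taken to be an isomorphism because the colimit is filtered. Uncountable diagrams can violate this.

\begin{proposition}
There is a pointed subdivisional space $\Y$ such that $|\Y|$ is a square and $H_1(C^\SD(\Y))\neq0$.
\end{proposition}

\begin{proof}
Let $Q=[0,1]^2$, with origin $o$. Consider the continuous non-decreasing functions $g:[0,1]\to[0,1]$ that vanish at $0$ and are piecewise linear on every $[\delta,1]$. Write $g\prec g'$ if $g<g'$ on some $(0,\delta)$. By Zorn's lemma, choose a maximal chain $\Phi$ containing the zero function.

Suppose that $(x_n,y_n)\to o$ in $Q$, with $x_n$ strictly decreasing. We claim that some $g\in\Phi$ satisfies $y_n\leq g(x_n)$ infinitely often. If not, define $g'$ by linear interpolation from $g'(x_{n+1})=\sup_{m\geq n}y_m$. For $g\in\Phi$, large $n$, and $x\in[x_{n+1},x_n]$, we get $g(x)\leq g(x_n)<y_n\leq g'(x)$. So $g\prec g'$ for all $g\in\Phi$, contradicting maximality.

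Call a compact subset of $Q$ \emph{admissible} if it is locally polyhedral away from $o$ and, near $o$, is a finite union of sets of the following kinds: the point $o$, the $y$-axis, and regions $\{g(x)\leq y\leq g'(x)\}$ with $g\preceq g'$ in $\Phi$.

Any finitely many admissible sets are subcomplexes of one complex with admissible closed cells. To see this, choose a small rectangle at $o$ in which the sets have the stated form, and in which the graphs involved meet only at $o$ and stay below the top side. Inside it, take as cells $o$, the left side, the graphs, and the regions between consecutive graphs, as needed. Outside it the sets are polyhedra, which we triangulate compatibly.

It follows that the complexes in $Q$ with admissible closed cells, containing $\partial Q$ and having $o$ as a vertex, form a directed system $\Y$ under subdivisional inclusions. Every convergent sequence in $Q$ has a subsequence lying, with its limit, in an admissible set. This is clear if the limit is not $o$, and it follows from the claim otherwise. Hence $|\Y|=Q$ as spaces. On the other hand, each stage misses an interior point of $Q$ near $o$. So the loop $\partial Q$ is non-zero in the homology of every stage.
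\end{proof}

For a complex $K$, let $F(K)$ be the product of copies of $\Y$ indexed by the subcomplexes of $K$ homeomorphic to a circle. Inserting base points makes $F$ functorial, and $F$ extends by filtered colimits to a symmetric monoidal functor on $\Emb$.

Decompose a circle $X$ into two arcs and a bridge $S^0\times I$. Then $F(X)=\Y$, while every $F\gamma(G)$ is a point. Both $|\Y|$ and $\G$ are contractible, the latter because $[0,1]$ is its largest element, so $F$ is a local invariant. The identity flows are isotopy invariant and give $\BarC\simeq\Z$. Yet $H_1(C^\SD(F(X)))\neq0$.

\end{document}
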